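\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sinc}{sinc}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\kk}{\langle k\rangle}
\newcommand{\mand}{\quad\text{and}\quad}
\renewcommand{\tilde}{\widetilde}

\title[Solitary waves in long range FPUT lattices]{Solitary waves in long range FPUT lattices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

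\section{Preamble}

Let $\kk:=(1+k^2)^{1/2}$ and $\sinc y:=(\sin y)/y$. The Sobolev space $H^s$ of real functions on $\R$ carries the norm $\|F\|_{H^s}:=\|\kk^s\widehat F\|_{L^2}$, with the unitary Fourier transform, and $E^s$ is its subspace of even functions. Recall that $\|F\|_{L^\infty}\le\|F\|_{H^1}$, and that a Fourier multiplier whose symbol is bounded by $C\kk^q$ maps $H^{s+q}$ to $H^s$ with norm at most $C$. All symbols below are real and even, so the multipliers preserve real even functions. Constants called $C$ never depend on $\ep$, $m$ or $k$.

Besides the contraction mapping principle we use two textbook facts \cite{Br}. The embedding $H^1(I)\subset L^2(I)$ is compact when $I$ is a bounded interval (Rellich). An injective operator of the form ``identity minus compact'' on a Banach space has a bounded inverse (Fredholm).

\section{Introduction}

The long range Fermi-Pasta-Ulam-Tsingou (FPUT) lattice is the system
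\begin{equation}\label{motion}
\ddot u_j=\sum_{m\ge1}\left[\Phi_m'(u_{j+m}-u_j)-\Phi_m'(u_j-u_{j-m})\right],\qquad j\in\Z,
\end{equation}
in which particles $m$ sites apart interact through the potential $\Phi_m$. Akpan and Wright \cite{AW} proved that, under general conditions, it carries supersonic solitary waves close to the Korteweg-de Vries (KdV) soliton. This note gives a short, self-contained proof of their theorem, with the same hypotheses and the same error bound. The closest earlier results are these:
\begin{itemize}
\item Friesecke and Pego \cite{FP} treated nearest neighbor interactions. The strategy of inverting the linear part and perturbing from the KdV soliton is theirs. Stefanov and Wright \cite{SW} adapted it to Whitham equations.
\item Herrmann and Mikikits-Leitner \cite{HML} treated interactions of finite range, and introduced the form of the traveling wave equation used here. A peridynamical version is in \cite{HK}.
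\item Ingimarson and Pego \cite{IP1,IP2} studied $\Phi_m(r)=r^{-a}$ and constructed small solitary waves for $4/3<a<3$.
\item Herrmann, Matthies and Meyer \cite{HMM} found waves of infinite range lattices variationally. They need sign conditions on the potentials and do not establish the long wave limit.
\end{itemize}
Section \ref{idea} explains which steps of \cite{AW} become unnecessary. The proof occupies Sections \ref{core} and \ref{waves}. Section \ref{example}, which is not needed for the proof, applies the same argument to the case $a=3$ left open in \cite{AW}.

Fix an equilibrium $u_j=r_*j$. The hypotheses that follow are those of \cite{AW}.

\begin{assumption}\label{smooth}
For some $\delta_*>0$ and every $m\ge1$, the function $\Phi_m$ has a Lipschitz third derivative on $|r-r_*m|\le m\delta_*$.
\end{assumption}

Call the Lipschitz constant $6\gamma_m$. For $|\eta|\le m\delta_*$, Taylor's theorem gives
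\begin{equation}\label{taylor}
\begin{gathered}
\Phi_m'(r_*m+\eta)=\varsigma_m+\alpha_m\eta+\beta_m\eta^2+\Psi_m'(\eta),\\
\Psi_m'(0)=0,\qquad|\Psi_m''(\eta)|\le3\gamma_m\eta^2,\qquad|\Psi_m'''(\eta)|\le6\gamma_m|\eta|.
\end{gathered}
\end{equation}
We abbreviate $b_m:=\beta_mm^3$ and $g_m:=\gamma_mm^4$.

\begin{assumption}\label{sums}
We have $\sum_{m\ge1}(m^2|b_m|+g_m)<\infty$ and $b:=\sum_{m\ge1}b_m\ne0$.
\end{assumption}

\subsection{The dispersion relation}
Linear waves of wavenumber $k$ have squared phase speed
\[
\lambda(k):=\sum_{m\ge1}\alpha_mm^2\sinc^2(mk/2),
\]
and $c_0^2:=\lambda(0)$ is the squared speed of sound.\footnote{Convergence of the series at $k=0$ is implicit in the hypotheses. Since $\sinc^2$ has bounded variation on $\R$, summation by parts then shows that it converges uniformly in $k$. So the linear terms in \eqref{TWE} below converge in operator norm.}

\begin{definition}
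The function $\lambda$ is {\bf Type I} if there are $\mu_*,k_*>0$ and $\sigma\in(0,2]$ such that:
\begin{enumerate}[(i)]
\item $\inf_k\lambda(k)>-\infty$;
\item $\nu:=-\frac12\lambda''(0)>0$;
\item for $|k|\le k_*$,
\[
\lambda(0)-\lambda(k)\ge\mu_*k^2\mand|\lambda(0)-\lambda(k)-\nu k^2|\le\mu_*|k|^{2+\sigma};
\]
\item $d:=\lambda(0)-\sup_{|k|\ge k_*}\lambda(k)>0$.
\end{enumerate}
\end{definition}

In brief, the result (Theorem \ref{main}) is that a Type I lattice has, for every small $\ep$, a locally unique solitary wave with $c^2=c_0^2+\nu\ep^2$, whose rescaled profile is within $O(\ep^\sigma)$ of the KdV soliton.

\subsection{The traveling wave equation and its limit}
Define the average
\[
\A_hF(x):=\frac1h\int_{x-h/2}^{x+h/2}F(y)\,dy.
\]
Its symbol is $\sinc(hk/2)$, and it has norm at most one on $L^\infty$ and on every $H^s$. From $|\sinc y-1|\le\min\{2,y^2/6\}$ we get
\begin{equation}\label{sinc}
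|\sinc(hk/2)-1|\le2|hk|^s\qquad\text{for }0<s\le2.
\end{equation}

Put $u_j(t)=r_*j+\ep U(x)$ with $x=\ep(j-c_\ep t)$, and let $W=U'$. Then $u_{j+m}-u_j=r_*m+m\ep^2\A_{\ep m}W(x+\ep m/2)$, and \eqref{motion} is $\ep$ times the $x$-derivative of
\begin{equation}\label{TWE}
\ep^2c_\ep^2W=\sum_{m\ge1}m\A_{\ep m}\left[\Phi_m'(r_*m+m\ep^2\A_{\ep m}W)-\varsigma_m\right].
\end{equation}
Take $c_\ep^2=c_0^2+\nu\ep^2$, insert \eqref{taylor} and divide by $\ep^4$. The result is
\begin{equation}\label{TWE2}
\B_\ep W=\sum_{m\ge1}\A_{\ep m}f_m(\A_{\ep m}W),
\end{equation}
where $\B_\ep$ is the multiplier with symbol
\[
B_\ep(k):=\nu+\ep^{-2}(\lambda(0)-\lambda(\ep k))
\]
and, suppressing the dependence on $\ep$,
\[
f_m(y):=b_my^2+p_m(y),\qquad p_m(y):=\ep^{-4}m\Psi_m'(m\ep^2y).
\]
By \eqref{taylor}, for $\ep^2|y|\le\delta_*$ we have
\begin{equation}\label{p}
p_m(0)=0,\qquad|p_m'(y)|\le3\ep^2g_my^2,\qquad|p_m''(y)|\le6\ep^2g_m|y|.
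\end{equation}
Hence the series in \eqref{TWE2} converges absolutely in $L^2$ if $W\in H^1$ and $\ep^2\|W\|_{H^1}\le\delta_*$.

Let $\B_0:=\nu(1-\partial_x^2)$, with symbol $B_0(k):=\nu(1+k^2)$. The formal limit of \eqref{TWE2} is $\B_0W=bW^2$, which is solved by the KdV soliton
\[
W_0(x):=\frac{3\nu}{2b}\sech^2\left(\frac x2\right)=-\frac{3\lambda''(0)}{4b}\sech^2\left(\frac x2\right).
\]

For Type I lattices $B_\ep$ is a bounded function and $B_\ep\ge\nu$, so $\B_\ep$ is invertible on $L^2$. With $\K_{\ep,m}:=\B_\ep^{-1}\A_{\ep m}$, equation \eqref{TWE} is therefore equivalent to
\begin{equation}\label{fixed}
W=\sum_{m\ge1}\K_{\ep,m}f_m(\A_{\ep m}W)=\M_\ep W^2+\N_\ep(W),
\end{equation}
where
\[
\M_\ep:=\sum_{m\ge1}b_m\K_{\ep,m}\mand
\N_\ep(W):=\sum_{m\ge1}\K_{\ep,m}\left[f_m(\A_{\ep m}W)-b_mW^2\right].
\]
In the same notation $W_0=\M_0W_0^2$, with $\M_0:=b\B_0^{-1}$.

\subsection{What is simplified}\label{idea}
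The proof in \cite{AW} rests on the convergence $\B_\ep^{-1}\to\B_0^{-1}$ in operator norm, on a family of bilinear estimates (the hardest proved by duality), and on $H^1$ Lipschitz bounds for the cubic terms. It then inverts an $\ep$-dependent linearization. Two observations remove all of these steps.

First, although $\B_\ep^{-1}$ is not smoothing, the product $\K_{\ep,m}$ gains one derivative, uniformly in $\ep$ and $m$. So the nonlinearity has to be compared with its limit only in $L^2$, where the inner averages are a regular perturbation. One algebraic identity does this.

Second, the linearization of $\M_\ep W^2$ at $W_0$ contains multiplication by $W_0$, which is compact. So strong convergence of $\M_\ep$ is enough. The only operator left to invert is the KdV linearization, and the rate $\ep^\sigma$ is read off from the smooth function $W_0$.

The ingredients have precedents. For nearest neighbors, \cite{FP} attaches both averages to the resolvent by working with the distance profile. As noted in \cite{HML}, that device does not carry over directly to longer range; here we attach only the outer average. The lower bounds on $B_\ep$ in Lemma \ref{K} are as in \cite{HML,AW}, and compactness is also behind the uniform invertibility proved in \cite{HML}. Turning strong convergence into norm convergence with a compact factor is a standard device \cite{An}. Lemma \ref{L}(b) is well known \cite{FP,HML,SW}, and we include the usual proof.

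\section{Core estimates}\label{core}

In this section and the next, $\lambda$ is Type I and Assumptions \ref{smooth} and \ref{sums} hold. We fix $\rho:=\|W_0\|_{H^1}+1$ and take $0<\ep\le\ep_0:=\min\{1,\sqrt{\delta_*/\rho}\}$.

\subsection{Estimates of $\K_{\ep,m}$}

\begin{lemma}\label{K}
The symbol $K_{\ep,m}(k):=\sinc(\ep mk/2)/B_\ep(k)$ satisfies
\[
|K_{\ep,m}(k)|\le C\kk^{-1}\mand|K_{\ep,m}(k)-1/B_0(k)|\le C|\ep mk|^\sigma.
\]
\end{lemma}

\begin{proof}
If $|\ep k|\le k_*$, condition (iii) gives $B_\ep\ge\nu+\mu_*k^2$, which implies the first bound. It also gives $|B_\ep-B_0|\le\mu_*k^2|\ep k|^\sigma\le B_\ep|\ep k|^\sigma$. Thus $|1/B_\ep-1/B_0|\le|\ep k|^\sigma/\nu$, and the second bound follows from \eqref{sinc}.

If $|\ep k|>k_*$, condition (iv) gives $B_\ep\ge d\ep^{-2}$, while $|\sinc(\ep mk/2)|\le2/|\ep k|$. So $|K_{\ep,m}|\le2/(d|k|)$, which is the first bound because $|k|>k_*$. The second holds because its left side is at most $2/\nu$ and $|\ep mk|>k_*$.
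\end{proof}

The first bound says that
\begin{equation}\label{gain}
\|\K_{\ep,m}F\|_{H^{s+1}}\le C\|F\|_{H^s}.
\end{equation}
Summing both bounds against $|b_m|$, and using $\sigma\le2$, gives
\begin{equation}\label{M}
\|\M_\ep F\|_{H^1}\le C\|F\|_{L^2}\mand\|(\M_\ep-\M_0)F\|_{H^1}\le C\ep^\sigma\|F\|_{H^3}.
\end{equation}
The first of these clearly holds for $\M_0$ as well.

\subsection{Estimates of $\N_\ep$}

\begin{lemma}\label{N}
If $\|W\|_{H^1},\|\tilde W\|_{H^1}\le\rho$, then
\[
\|\N_\ep(W)-\N_\ep(\tilde W)\|_{H^1}\le C\ep\|W-\tilde W\|_{H^1}.
\]
Moreover $\|\N_\ep(W_0)\|_{H^1}\le C\ep^2$.
\end{lemma}

\begin{proof}
Write $\A=\A_{\ep m}$, $D=W-\tilde W$ and $S=W+\tilde W$. The $m$th brackets in $\N_\ep(W)$ and $\N_\ep(\tilde W)$ differ by
\[
b_m\left[(\A D-D)\A S+D(\A S-S)\right]+p_m(\A W)-p_m(\A\tilde W).
\]
By \eqref{sinc} and \eqref{p}, for $s=1$ or $2$ the $L^2$ norm of this is at most
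\[
2|b_m|(\ep m)^s\left(\|D\|_{H^s}\|S\|_{L^\infty}+\|D\|_{L^\infty}\|S\|_{H^s}\right)+3\ep^2g_m\rho^2\|D\|_{L^2}.
\]
Apply \eqref{gain} from $L^2$ to $H^1$ and sum over $m$, using Assumption \ref{sums}. The choice $s=1$ gives the first claim. The choice $s=2$, $W=W_0$, $\tilde W=0$ gives the second.
\end{proof}

\subsection{The linearization at $W_0$}
Let $\T V:=W_0V$. The operator $\T:H^1\to L^2$ is compact. Indeed $W_0$ vanishes at infinity, so $\T$ is the norm limit of the operators $V\mapsto\mathbf 1_{[-n,n]}W_0V$, and these are compact by Rellich's theorem.

\begin{lemma}\label{L}
\begin{enumerate}[(a)]
\item $\omega(\ep):=\|(\M_\ep-\M_0)\T\|_{H^1\to H^1}\to0$ as $\ep\to0$.
\item $\L:=1-2\M_0\T$ has a bounded inverse on $E^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $\delta>0$, cover the image under $\T$ of the unit ball of $H^1$ by finitely many $L^2$ balls of radius $\delta$, with centers $F_i\in H^3$. By \eqref{M}, $\omega(\ep)\le C\delta+C\ep^\sigma\max_i\|F_i\|_{H^3}$. Let $\ep\to0$ and then $\delta\to0$.

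(b) As $\M_0\T$ is compact on $E^1$, it suffices to show that $\L$ is injective. If $V\in E^1$ and $\L V=0$, then $V\in H^3$ and $\nu(V-V'')=2bW_0V$. Differentiating $\B_0W_0=bW_0^2$ shows that $W_0'$ solves the same ODE. The Wronskian $VW_0''-V'W_0'$ is therefore constant, and being integrable it is zero. Since $V$ is even, $V'(0)=0$. Since $W_0''(0)\ne0$, the Wronskian at $x=0$ gives $V(0)=0$. Hence $V\equiv0$.
\end{proof}

\section{Solitary waves}\label{waves}

Put $W=W_0+Z$ with $Z\in E^1$ and $\|Z\|_{H^1}\le1$. Subtracting $W_0=\M_0W_0^2$ from \eqref{fixed} and inverting $\L$, we find that \eqref{TWE} is equivalent to
\[
Z=\G_\ep(Z):=\L^{-1}\left[(\M_\ep-\M_0)(W_0^2+2\T Z)+\M_\ep Z^2+\N_\ep(W_0+Z)\right].
\]
Every term in the bracket is even. By \eqref{M} and Lemmas \ref{N} and \ref{L}, there is $C_1\ge1$, independent of $\ep$ and $r$, such that
\[
\|\G_\ep(0)\|_{H^1}\le C_1\ep^\sigma,\qquad
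\|\G_\ep(Z)-\G_\ep(\tilde Z)\|_{H^1}\le C_1(\omega(\ep)+r+\ep)\|Z-\tilde Z\|_{H^1}
\]
whenever $\|Z\|_{H^1},\|\tilde Z\|_{H^1}\le r\le1$.

Fix $r:=1/(4C_1)$ and $\kappa_I:=2C_1$. Choose $\ep_I\le\ep_0$ so that $\omega(\ep)+\ep\le r$ and $\kappa_I\ep^\sigma\le r$ for all $\ep<\ep_I$. On the closed ball of radius $r$ in $E^1$, the map $\G_\ep$ then has Lipschitz constant at most $1/2$, and
\[
\|\G_\ep(Z)\|_{H^1}\le\tfrac12\kappa_I\ep^\sigma+\tfrac12\|Z\|_{H^1}\le r.
\]
So $\G_\ep$ has exactly one fixed point $Z_\ep$ in that ball, and the last display shows that $\|Z_\ep\|_{H^1}\le\kappa_I\ep^\sigma$. Set $V_\ep:=\ep^{-\sigma}Z_\ep$ and $W_\ep:=W_0+Z_\ep$. If $V\in E^1$ and $\|V\|_{H^1}\le\kappa_I$, then $\ep^\sigma V$ lies in the ball, so $V_\ep$ is unique among such $V$.

It remains to check regularity. Suppose that $\|W_\ep\|_{H^s}\le C$ with $s=1$ or $2$, and let $F:=\A_{\ep m}W_\ep$. Then $\|F\|_{H^s}\le C$ and $|F|\le\rho$. By \eqref{p}, $f_m(0)=0$ and $|f_m'|+|f_m''|\le C(|b_m|+g_m)$ on $[-\rho,\rho]$. We have $f_m(F)'=f_m'(F)F'$. When $s=2$ we also have $\|F'\|_{L^\infty}\le C$ and $f_m(F)''=f_m'(F)F''+f_m''(F)(F')^2$. In both cases
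\[
\|f_m(F)\|_{H^s}\le C(|b_m|+g_m).
\]
Now \eqref{gain} and the first equality in \eqref{fixed} give $\|W_\ep\|_{H^{s+1}}\le C$. Using this with $s=1$ and then $s=2$ yields $\|W_\ep\|_{H^3}\le C$, and in particular $V_\ep\in E^3$.

This proves the main theorem of \cite{AW}. The last sentence of the statement is a small addition to it.

\begin{theorem}\label{main}
Let $\lambda$ be Type I and let Assumptions \ref{smooth} and \ref{sums} hold. Then there are $\ep_I,\kappa_I>0$ such that, for each $\ep\in(0,\ep_I)$, exactly one $V_\ep\in E^3$ with $\|V_\ep\|_{H^1}\le\kappa_I$ makes
\[
c_\ep^2=c_0^2-\tfrac12\lambda''(0)\ep^2\mand W_\ep=W_0+\ep^\sigma V_\ep
\]
a solution of \eqref{TWE}. Furthermore, $W_\ep$ is bounded in $H^3$ uniformly in $\ep$, and it is the only solution with this speed in an $E^1$ ball around $W_0$ whose radius does not depend on $\ep$.
\end{theorem}

\section{An example beyond Type I}\label{example}

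Theorem \ref{main} applies to the Calogero-Moser potentials $\Phi_m(r)=r^{-a}$ with $a>3$, as shown in \cite{AW}. At $a=3$ the derivative $\lambda''(0)$ does not exist. Formal calculations in \cite{IP1} still point to a KdV-like wave, and \cite{AW} leaves its existence open. The argument above supplies it once a logarithm is included in the scaling.

Take $\Phi_m(r)=r^{-3}$, $r_*=1$ and $\delta_*=1/2$. Then $\alpha_mm^2=12m^{-3}$, $b_m=-30m^{-3}$ and $g_m\le Cm^{-3}$, so $c_0^2=12\zeta(3)$ and $b=-30\zeta(3)$. We have
\[
\lambda(0)-\lambda(k)=12\sum_{m\ge1}m^{-3}\left(1-\sinc^2(mk/2)\right)\ge C^{-1}\min\{k^2,1\},
\]
the inequality coming from the term $m=1$. Split the sum at $m=1/|k|$ and use $1-\sinc^2y=y^2/3+O(y^4)$ in the first part. This gives
\begin{equation}\label{log}
\lambda(0)-\lambda(k)=k^2\log(1/|k|)+O(k^2)\qquad\text{for }0<|k|\le1.
\end{equation}

Let $\ep$ be small and $\ell:=\log(1/\ep)$. In \eqref{TWE}, take $c_\ep^2=c_0^2+\ep^2\ell$ and replace $W$ by $\ell W$. We again reach \eqref{TWE2}, now with
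\[
B_\ep(k)=1+\frac{\lambda(0)-\lambda(\ep k)}{\ep^2\ell}\ge1,
\]
and with $\ep^2\ell$ in place of $\ep^2$ in the definition of $p_m$ and in \eqref{p}. Define $B_0$ and $W_0$ with $\nu=1$. The substitute for Lemma \ref{K} is
\begin{equation}\label{K3}
|K_{\ep,m}(k)|\le C\kk^{-1}\mand|K_{\ep,m}(k)-1/B_0(k)|\le Cm\kk/\ell.
\end{equation}

To prove the first bound, note that \eqref{log} gives $B_\ep\ge1+k^2/4$ for $|k|\le\ep^{-1/2}$. For larger $|k|$, since $\ell\le\ep^{-1/2}$,
\[
CB_\ep\ge\ell^{-1}\min\{k^2,\ep^{-2}\}\ge|k|\min\{1,|\ep k|^{-1}\}\ge\tfrac12|k|\,|\sinc(\ep mk/2)|.
\]
For the second bound, \eqref{log} gives $|B_\ep-B_0|\le Ck^2(1+|\log|k||)/\ell$ when $0<|\ep k|\le1$, so $|1/B_\ep-1/B_0|\le C\kk/\ell$ there. The same holds when $|\ep k|>1$, because then $\kk/\ell\ge1$. Now use \eqref{sinc} with $s=1$, and $\ep\le1/\ell$.

As $\sum m|b_m|<\infty$, \eqref{K3} yields \eqref{gain}, and also \eqref{M} with $1/\ell$ in place of $\ep^\sigma$. Hence Lemma \ref{L} holds. The Lipschitz bound in Lemma \ref{N} needs only $\sum(m|b_m|+g_m)<\infty$ and $\ep^2\ell\le\ep$. Taking $\tilde W=0$ in it gives $\|\N_\ep(W_0)\|_{H^1}\le C\ep\le C/\ell$. Section \ref{waves} therefore applies with $1/\ell$ in place of $\ep^\sigma$. Undoing the rescaling of $W$, we obtain:

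\begin{theorem}
Let $\Phi_m(r)=r^{-3}$ and $r_*=1$. There is $\kappa>0$ such that, for all small $\ep>0$, exactly one $V_\ep\in E^3$ with $\|V_\ep\|_{H^1}\le\kappa$ makes
\[
c_\ep^2=12\zeta(3)+\ep^2\log(1/\ep)\mand W_\ep(x)=-\frac{\log(1/\ep)}{20\zeta(3)}\sech^2\left(\frac x2\right)+V_\ep(x)
\]
a solution of \eqref{TWE}.
\end{theorem}

\end{document}
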